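\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\parskip=\medskipamount
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title{Jacobi structures on ample line bundles}
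\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider holomorphic Jacobi brackets on an ample line bundle $L$
over a normal projective variety $X$, with no assumption on the rank of
the bracket or on the sections of $L$. We prove that the associated
Poisson cone splits as a semidirect product. The Hamiltonian vector
fields of one factor have algebraic, rationally connected leaves, and
the other factor is the dual of a finite-dimensional Lie algebra. As a
consequence, if $X$ is smooth and its general leaves are not algebraic,
then $(X,L)=(\PP^n,\cO(1))$ and the structure is the affine Jacobi
structure of a Lie algebra. We also extend to all such cones three
properties of coadjoint orbits: the leaves are given by rational
functions and logarithms, their Zariski closures are rationally
connected, and the Poisson Dixmier--Moeglin equivalence holds. The last
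property can fail if $L$ is allowed to be non-invertible at a single
point.
\end{abstract}
\begin{quote}
{\it Mathematics Subject Classification} (2020): 53D17, 17B63, 32M25,
14M22.

{\it Key words and phrases}: Jacobi manifolds, affine Jacobi structures,
ample line bundles, characteristic foliation, Poisson Dixmier--Moeglin
equivalence.
\end{quote}

\section{Introduction}

A Jacobi structure is a Lie bracket on the sections of a line bundle $L$
which is a first-order differential operator in each argument
\cite{Ki}. Equivalently, it is a Poisson structure, homogeneous of
degree $-1$, on the complement of the zero section in $L^*$
\cite{Ma,VW}. The basic example is the Lie--Poisson structure on the
dual of a Lie algebra.

Grabowski, Iglesias, Marrero, Padr\'on and Urba\'nski \cite{GIMPU}
showed that the {\it affine} Jacobi structures on an affine bundle of
positive rank, those for which affine functions form a subalgebra, are
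equivalent to Lie algebroids. For the strongly-affine structures on a
vector space they identified the leaves with the orbits of a
finite-dimensional group. No such description can be expected for a
general Jacobi structure, since any ordinary differential equation can
be built into its characteristic foliation. One is thus led to two
questions. Which intrinsic property singles out the affine structures?
And how much of the orbit picture survives when no finite-dimensional
Lie algebra is given in advance?

We address both questions in the holomorphic category. An affine Jacobi
structure on $\C^n$ is the same as a Jacobi structure on the line bundle
$\cO(1)$ over $\PP^n$. We keep only the positivity of this bundle, and
consider an arbitrary {\it ample} line bundle $L$ over a normal
projective variety $X$. The Lie algebra $\g=H^0(X,L)$ is
finite-dimensional, but it may be zero even when the bracket is not.

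The transitive smooth case is that of contact Fano manifolds. Under
additional hypotheses on $\g$ and on the linear system of $L$, Beauville
\cite{Be} proved that they are projectivized minimal nilpotent orbits.
The recent preprint \cite{OA} removes these hypotheses. In the
intransitive case a different problem comes first, because the leaves
need not be algebraic, even for Lie algebras.

Our main result says that Lie algebras are the only source of this
phenomenon. We prove that
\[
\bigoplus_{k\geq 0}H^0(X,L^k)=S[\xi_1,\dots,\xi_h],\qquad \xi_i\in\g ,
\]
is a polynomial ring over a Poisson subalgebra $S$. This subalgebra is
stable under $\g$, and its Hamiltonian vector fields define a foliation
with algebraic, rationally connected leaves. So transcendence of the
general leaves forces $L$ to have sections and $X$ to be a cone. For
smooth $X$, it forces the Jacobi structure to be affine.

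The result applies to every Poisson subvariety of the cone over $X$, and
this links it to a question of Brown and Gordon \cite{BG}. They asked
whether finitely generated complex Poisson algebras satisfy the Poisson
Dixmier--Moeglin equivalence. This is known for symmetric algebras of
Lie algebras (see \cite{LL}) and in the presence of suitable torus
actions \cite{Go}, but it is false in general \cite{BLLM}. We prove it
for all connected graded algebras with a bracket of degree $-1$ whose
grading defines a free $\C^*$-action outside the vertex.

The closest earlier results concern foliations of large index. Wahl
\cite{Wa} characterized $\PP^n$ by means of derivations of negative
degree. Araujo and Druel \cite{AD1,AD2}, H\"oring \cite{Ho} and Liu
\cite{Li} bounded the index of a foliation by its rank or its algebraic
rank, with cones and projective spaces as the extremal cases. We use the
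standard decomposition of a foliation by slopes, together with the
theorem of Bogomolov and McQuillan \cite{BM,KST}. (For other
applications of foliation theory to holomorphic Poisson structures, see
\cite{DPPT}.) The new step is the analysis of the non-positive part. The
first integrals of the positive part commute, so their flows define an
affine structure, as in the Arnold--Liouville theorem. We show that
these flows are polynomial of degree exactly one, and that their leading
terms trivialize the non-positive part. The splitting then follows as in
\cite{Wa}. We do not prove that the remaining, rationally connected,
leaves are homogeneous.

Section~2 fixes the notation and states the results on foliations that
we need. Section~3 contains the splitting theorem (Theorem~\ref{main})
and the characterization of affine structures (Corollary~\ref{smooth}).
Examples are given in Section~4. In Section~5 we describe all the leaves
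(Theorem~\ref{leaves}) and deduce the Dixmier--Moeglin equivalence
(Theorem~\ref{DM}).

\section{Jacobi structures, Poisson cones and foliations}

Varieties are complex and irreducible. By a {\it Jacobi structure} on a
line bundle $L$ over a variety $X$ we mean a Poisson bracket on the
sheaf of algebras $\bigoplus_{k\in\Z}L^k$ such that
$\{L^k,L^l\}\subset L^{k+l-1}$. It is determined by its restriction to
$L$, and for smooth $X$ this is the usual notion \cite{VW}.

\begin{definition}
An ample Jacobi variety is a normal projective variety $X$ of dimension
$n\geq 1$ endowed with a Jacobi structure on an ample line bundle $L$.
\end{definition}

For such a variety we put
\[
R=\bigoplus_{k\geq 0}R_k,\qquad R_k=H^0(X,L^k),\qquad C=\Spec R .
\]
Then $R$ is a finitely generated normal Poisson algebra and $\g=R_1$ is
a Lie algebra. We call $C$ the {\it Poisson cone} and denote its vertex
by $o$. The projection $p:C\setminus\{o\}\to X$ is a principal
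$\C^*$-bundle, and the local sections of $L^k$ are the functions of
weight $k$ on it. The leaves of the {\it characteristic foliation} of
$X$ are the projections of the symplectic leaves of $C\setminus\{o\}$.
We write $X_f=\{f,\cdot\}$ for the Hamiltonian vector field of $f$.

Conversely, let $R=\bigoplus_{k\ge0}R_k$ be a finitely generated normal
graded domain of dimension at least two, with $R_0=\C$ and with a
Poisson bracket of degree $-1$. If $\C^*$ acts freely on
$\Spec R\setminus\{o\}$, then $\cO(1)$ is an ample line bundle on
$\Proj R$, and $R$ is the ring of an ample Jacobi variety.

An open subset $X^\circ$ of the smooth locus of $X$ is {\it big} if its
complement in $X$ has codimension at least two. By normality and GAGA,
holomorphic sections of an algebraic vector bundle on $X^\circ$ are
algebraic, and $H^0(X^\circ,L^k)=R_k$. In particular, holomorphic
functions on $X^\circ$ are constant. A {\it general curve} $\Gamma$ is
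the intersection of $n-1$ general members of $|mL|$, with $m$ large.
Such curves are smooth, lie in $X^\circ$, meet every divisor and cover a
dense open subset of $X$.

The next statement follows from the Harder--Narasimhan filtration,
Flenner's restriction theorem \cite{Fl} and Hartshorne's criterion for
ampleness on curves \cite{Ha}. One takes for $\cE^+$ the last term of
the filtration all of whose slopes are positive.

\begin{theorem}\label{HN}
Let $\cE$ be an algebraic vector bundle on a big open subset of $X$. On
a smaller big open subset there is a subbundle $\cE^+\subset\cE$,
possibly zero, such that $\cE^+$ is ample and $(\cE/\cE^+)^*$ is nef on
a general curve.
\end{theorem}

On a smooth projective curve, tensor products and symmetric or exterior
powers of nef (resp. ample) bundles are nef (resp. ample). Moreover, the
tensor product of a nef bundle and an ample bundle is ample. We will
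combine this with the obvious implication
\begin{equation}\label{van}
\cE^*\mbox{ is ample on a general curve}\quad\Longrightarrow\quad
H^0(X^\circ,\cE)=0 .
\end{equation}

A {\it foliation} on a normal variety is a saturated involutive subsheaf
of the tangent sheaf. A leaf is {\it algebraic} if its Zariski closure
has the same dimension as the leaf. If the general leaves are algebraic,
their closures are the general fibres of a rational map. We call a
variety {\it rationally connected} if a smooth projective model of it is
so. This property is invariant under smooth deformations and is
preserved by products and by dominant rational maps \cite[IV.3]{Ko}.

\begin{theorem}\label{BMcQ}{\rm \cite{BM}, \cite[Theorem 1]{KST}}
Let $P$ be a normal projective variety and let $\Gamma'$ be a complete
curve in its smooth locus. Suppose that a foliation on $P$ is regular
along $\Gamma'$ and restricts to an ample bundle on $\Gamma'$. Then the
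leaf through any point of $\Gamma'$ is algebraic, and the leaf through a
general point of $\Gamma'$ has rationally connected closure.
\end{theorem}

\section{Jacobi structures on ample line bundles}

Let $(X,L)$ be an ample Jacobi variety. Over the smooth locus of $X$,
denote by $\cD$ the vector bundle whose sections are the
$\C^*$-invariant vector fields on the cone. Thus $p^*\cD$ is the tangent
bundle of the cone, and the Poisson tensor $\Pi$ is a section of
$\wedge^2\cD\otimes L^{-1}$.

Let $\cF\subset\cD$ be the saturation of the image of
$\#_\Pi:\cD^*\otimes L\to\cD$. It is involutive, and generically
$p^*\cF$ is the tangent bundle to the symplectic leaves. Using
Theorem~\ref{HN}, we define
\[
\cA=\cF^+,\qquad \cH=\cF/\cA,\qquad h=\operatorname{rank}\cH .
\]
We fix a big open subset $X^\circ$ on which $\cA\subset\cF\subset\cD$
are subbundles, and we put $C^\circ=p^{-1}(X^\circ)$. On $X^\circ$ the
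tensor $\Pi$ is a generically non-degenerate section of
$\wedge^2\cF\otimes L^{-1}$. In particular, $\#_\Pi$ is defined on
$\cF^*$, and hence on its subbundle $\cH^*$.

\begin{lemma}\label{alg}
The subbundle $p^*\cA$ is involutive. Its general leaves are algebraic
and have rationally connected closures.
\end{lemma}
{\bf Proof.-} We may assume that $\cA\neq0$. The Lie bracket induces a
bundle map $\wedge^2\cA\to\cH$, which vanishes by (\ref{van}). This
gives involutivity.

Let $q:P\to X$ be the $\PP^1$-bundle obtained by adding the zero section
and the section at infinity to $C\setminus\{o\}$. Let $\hat\cA$ be the
foliation on $P$ which extends $p^*\cA$. Invariant vector fields extend
across the two sections. So, over $X^\circ$, there is a morphism
$q^*\cA\to\hat\cA$ which is an isomorphism on $C^\circ$.

The singular set of $\hat\cA$ has codimension at least two and does not
meet $C^\circ$. For a general curve $\Gamma$, it therefore meets the
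ruled surface $q^{-1}(\Gamma)$ in a finite set. Through any point of
$p^{-1}(\Gamma)$ there passes a smooth very ample curve
$\Gamma'\subset q^{-1}(\Gamma)$ which avoids this set. Since
$\Gamma'\to\Gamma$ is finite, $q^*\cA$ is ample on $\Gamma'$. It maps
generically onto $\hat\cA_{|\Gamma'}$, which is therefore ample too.

Now we apply Theorem~\ref{BMcQ}. The curves $\Gamma'$ pass through
general points of $C$, so the general leaves are algebraic. Their
closures are rationally connected by deformation invariance.
\hfill$\Box$

A local holomorphic function $g$ on $C^\circ$ will be called {\it basic}
if it is constant along $p^*\cA$. The restriction of $dg$ to $p^*\cF$ is
then a section $\bar dg$ of $p^*\cH^*$, and $X_g=\#_\Pi(\bar dg)$. By
the Frobenius theorem, the sections $\bar dg$ span $p^*\cH^*$ at every
point.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] The bracket of two basic functions is zero.
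\item[(ii)] For $s\in R_k$ and $j\geq 1$ there is a section $D^js$ of
$\Sym^j\cH\otimes L^{k-j}$ on $X^\circ$ such that
\begin{equation}\label{Dj}
D^js(\bar dg_1,\dots,\bar dg_j)=X_{g_1}\cdots X_{g_j}(s),
\end{equation}
for all basic functions $g_1,\dots,g_j$.
\item[(iii)] If $j>k$, then $D^js=0$.
\end{enumerate}
\end{lemma}
{\bf Proof.-} The image of $\Pi$ in $\wedge^2\cH\otimes L^{-1}$ vanishes
by (\ref{van}), and this is $(i)$.

It follows that the Hamiltonian vector fields of basic functions
commute. Hence the right-hand side of (\ref{Dj}) is symmetric in the
$g_i$. Its value at a point $c$ depends on $g_1$ only through
$\bar dg_1(c)$, and it does so linearly. By symmetry, the same holds for
each $g_i$. Thus (\ref{Dj}) defines a holomorphic section of
$p^*\Sym^j\cH$ on $C^\circ$. This section has weight $k-j$, because
$\C^*$ preserves $p^*\cA$ and $\Pi$ has weight $-1$. This proves $(ii)$.
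Finally, $(iii)$ is another instance of (\ref{van}). \hfill$\Box$

For $s\in R_k$, $k\geq1$, we define the {\it symbol}
$\sigma(s)=\frac1{k!}D^ks$. It is a section of $\Sym^k\cH$, that is, a
homogeneous polynomial of degree $k$ on each fibre of $\cH^*$. The
following lemma rests on the fact that $L$ is invertible at every point
of $X$, including the singular ones.

\begin{lemma}\label{symbol}
Let $x\in X^\circ$ be a point at which $\Pi$ is non-degenerate on
$\cF^*$, and let $0\neq v\in\cH^*_x$. If $k\geq1$ and $L^k$ is globally
generated, then $\sigma(s)(v)\neq0$ for some $s\in R_k$.
\end{lemma}
{\bf Proof.-} Choose $c\in p^{-1}(x)$ and a basic function $g$ with
$\bar dg(c)=v$. Let $\gamma(t)$ be the integral curve of $X_g$ with
$\gamma(0)=c$. It is not constant, since $X_g(c)\neq0$. By
Lemma~\ref{basic}, for $s\in R_l$ we have
\begin{equation}\label{poly}
s(\gamma(t))=\sigma(s)(v)\,t^l+\mbox{terms of lower degree in }t .
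\end{equation}
Therefore $\gamma$ extends to a morphism $\C\to C$, and $p\circ\gamma$
extends to a morphism $\PP^1\to X$. Let $x_\infty$ be the image of
$\infty$, and let $e$ be a generator of $L$ on a Zariski neighbourhood
of $x_\infty$. Then $e\circ\gamma$ is a non-zero rational function of
$t$. Denote by $\lambda\in\Z$ the order of its pole at $\infty$.

Any $s\in R_l$ can be written as $fe^l$, with $f$ regular at $x_\infty$.
So $s\circ\gamma$ has a pole of order at most $l\lambda$ at $\infty$,
with equality if $s(x_\infty)\neq0$. If $\lambda\leq0$, all the
polynomials $s\circ\gamma$ would be constant, which is impossible. Since
$\lambda$ is an integer, we get $\lambda\geq1$.

Now take $s\in R_k$ with $s(x_\infty)\neq0$. The degree of
$s\circ\gamma$ is $k\lambda\geq k$, and (\ref{poly}) gives $\lambda=1$
and $\sigma(s)(v)\neq0$. \hfill$\Box$

\begin{proposition}\label{trivial}
The vector bundle $\cH$ is trivial on $X^\circ$.
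\end{proposition}
{\bf Proof.-} We may assume that $h>0$. Fix $x$ as in
Lemma~\ref{symbol}, and fix $k\geq1$ such that $L^k$ and $L^{k+1}$ are
globally generated. By that lemma, for general $s_1,\dots,s_h\in R_k$
the polynomials $\sigma(s_i)$ have no common zero in
$\cH_x^*\setminus\{0\}$. Their resultant is then a non-zero section of a
positive power of $\det\cH$. Since $\det\cH$ has non-positive degree on
a general curve, and such a curve meets every divisor, the resultant
vanishes nowhere on $X^\circ$. In the same way we choose
$s'_1,\dots,s'_h\in R_{k+1}$.

Let $U$ be the set of pairs $(f,f')$ of homogeneous polynomial maps
$\C^h\to\C^h$, of degrees $k$ and $k+1$, each of which vanishes only at
the origin. It is an affine variety, defined by the non-vanishing of two
resultants. The group $GL_h$ acts on $U$ by substitution. Writing the
symbols of the $s_i$ and the $s_i'$ in a frame, we obtain an equivariant
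morphism
\[
\Phi:\operatorname{Fr}(\cH^*)\longrightarrow U
\]
from the frame bundle of $\cH^*$ over $X^\circ$.

We claim that the action on $U$ is free. Suppose that $a\in GL_h$ fixes
$(f,f')$. Then $a$ sends each basis vector $e_i$ into the finite set
$f^{-1}(f(e_i))$. So the stabilizer of $(f,f')$ is finite and $a$ is
diagonalizable. If $av=\zeta v$ with $v\neq0$, then $f(v)=\zeta^kf(v)$
and $f'(v)=\zeta^{k+1}f'(v)$, whence $\zeta=1$. This proves the claim.

All the orbits in $U$ have the same dimension, so they are closed. As
$GL_h$ is reductive, they are separated by invariant regular functions.
The composition of such a function with $\Phi$ descends to $X^\circ$,
and it is therefore constant. Thus $\Phi$ takes values in a single
orbit, which is isomorphic to $GL_h$. An equivariant map from a
principal bundle to its structure group is a trivialization.
\hfill$\Box$

Now we can prove the splitting theorem.

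\begin{theorem}\label{main}
Let $(X,L)$ be an ample Jacobi variety, with ring $R$, Poisson cone $C$
and Lie algebra $\g=H^0(X,L)$. There exist a finitely generated graded
Poisson subalgebra $S\subset R$ and elements $\xi_1,\dots,\xi_h\in\g$,
$h\geq0$, such that:
\begin{enumerate}
\item[(i)] $R=S[\xi_1,\dots,\xi_h]$ is a polynomial ring over $S$.
\item[(ii)] $\{\g,S\}\subset S$. In particular, $\g_0=\g\cap S$ is an
ideal of $\g$, and
\[
C\simeq\Spec S\times_{\g_0^*}\g^* .
\]
\item[(iii)] The vector fields $X_s$, $s\in S$, span a foliation of $C$
whose general leaves are algebraic and have rationally connected
closures.
\end{enumerate}
\end{theorem}
{\bf Proof.-} Put $V=H^0(X^\circ,\cH)$, so that $\cH=V\otimes\cO$ by
Proposition~\ref{trivial}. Each $v\in V^*$ is a section of $\cH^*$, and
$\partial_v=\#_\Pi(v)$ is a vector field of weight $-1$ on $C^\circ$.
Since $X^\circ$ is big, $\partial_v$ is a derivation of $R$ of degree
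$-1$. In particular, it is locally nilpotent.

Consider the Bott connection on $p^*\cH$ along $p^*\cA$, given by
$\nabla_a\bar w=\overline{[a,w]}$. For $\bar w\in V$, the map
$a\mapsto\nabla_a\bar w$ descends to a bundle map $\cA\to\cH$, which
vanishes by (\ref{van}). So the elements of $V$ and of $V^*$ are
parallel. If $g$ is basic, then $\bar dg$ is parallel as well, because
\[
(\nabla_a\bar dg)(\bar w)=a(w(g))-[a,w](g)=w(a(g))=0 .
\]
Choose basic functions such that $\bar dg_1,\dots,\bar dg_h$ is a local
frame. Then $v=\sum a_i\,\bar dg_i$ with {\it basic} coefficients $a_i$,
and $\partial_v=\sum a_iX_{g_i}$. By Lemma~\ref{basic}~$(i)$, the
$X_{g_i}$ commute and annihilate basic functions. Consequently,
\begin{equation}\label{comm}
[\partial_v,\partial_{v'}]=0,\qquad
\partial_v^k(s)=k!\,\sigma(s)(v)\quad\mbox{for }s\in R_k .
\end{equation}

Let $v\neq0$. By Lemma~\ref{symbol} and (\ref{comm}), there is
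$s\in R_k$ with $\partial_v^k(s)\neq0$. Since
$\partial_v^{k-1}(s)\in R_1$, the linear form $\partial_v:\g\to R_0=\C$
is not zero. Thus $V^*\to\g^*$ is injective. Given a basis
$v_1,\dots,v_h$ of $V^*$, we can therefore choose $\xi_j\in\g$ with
$\partial_{v_i}(\xi_j)=\delta_{ij}$.

Let $S$ be the common kernel of the $\partial_v$. These derivations
commute and are locally nilpotent. By Taylor's formula, each element of
$R$ is then, in a unique way, a polynomial in the $\xi_j$ with
coefficients in $S$. This proves $(i)$, and
$S\simeq R/(\xi_1,\dots,\xi_h)$ is finitely generated.

For $s\in R$ we have $v(X_s)=-\partial_v(s)$. Hence
\[
S=\{s\in R\;:\;X_s\mbox{ is a section of }p^*\cA\}.
\]
As $p^*\cA$ is involutive, $S$ is a Poisson subalgebra. If $\xi\in\g$,
the class of $X_\xi$ in $\cH$ belongs to $V$, so it is parallel. This
means that $[X_\xi,p^*\cA]\subset p^*\cA$, and therefore
$\{\xi,S\}\subset S$. By $(i)$, we have
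$\g=\g_0\oplus\langle\xi_1,\dots,\xi_h\rangle$ and
$R=S\otimes_{\Sym\g_0}\Sym\g$, which gives $(ii)$.

Finally, at a general point $p^*\cF$ is spanned by the $X_s$, $s\in S$,
and the $X_{\xi_j}$. The latter are independent modulo $p^*\cA$, so the
former span $p^*\cA$. Now $(iii)$ follows from Lemma~\ref{alg}.
\hfill$\Box$

Thus, if $h=0$, the general symplectic leaves of $C$ are algebraic. If
$h>0$, then $X$ is a cone with vertex $\PP^{h-1}$. In the smooth case we
obtain

\begin{corollary}\label{smooth}
Let $X$ be a projective manifold with a Jacobi structure on an ample
line bundle $L$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] The general symplectic leaves of $C$ and the general leaves
of the characteristic foliation of $X$ are algebraic and have rationally
connected closures.
\item[(b)] $(X,L)\simeq(\PP^n,\cO(1))$, and $C=\g^*$ with its
Lie--Poisson structure. On the complement of any hyperplane, the Jacobi
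structure is affine.
\end{enumerate}
\end{corollary}
{\bf Proof.-} If $h=0$, then $(a)$ follows from
Theorem~\ref{main}~$(iii)$. Suppose that $h>0$. The cone
$C=\Spec S\times\C^h$ is smooth outside $o$, so $\Spec S$ is smooth at
its own vertex. Hence $S$, and with it $R$, is a polynomial ring on
homogeneous generators. Since $\C^*$ acts freely on each punctured
coordinate axis, the generators have degree one, that is, $R=\Sym\g$. If
we trivialize $L$ on $\{u\neq0\}$ by a section $0\neq u\in\g$, then $\g$
becomes the space of affine functions, which is thus closed under the
bracket. \hfill$\Box$

\section{Examples}

The following examples illustrate the above results and show the role of
their hypotheses.

${\bf 1.-}$ {\em An affine structure with transcendental leaves.} Let
$\g$ have basis $\xi,x,y$, with $[\xi,x]=x$, $[\xi,y]=\lambda y$ and
$[x,y]=0$, where $\lambda$ is irrational. On $\PP^2$ we have
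$\cA=\cO(1)$, spanned by $\partial/\partial\xi$, and $\cH=\cO$, spanned
by $x\,\partial/\partial x+\lambda y\,\partial/\partial y$. Here
$S=\C[x,y]$ and $h=1$. The general symplectic leaves are the levels of
$\log y-\lambda\log x$, so case $(b)$ of Corollary~\ref{smooth} cannot
be omitted. On $\{x\neq0\}$ the structure is strongly-affine in the
sense of \cite{GIMPU}.

\medskip
${\bf 2.-}$ {\em Ample Lie algebroids.} Let $A$ be a holomorphic Lie
algebroid of rank at least two over a projective manifold $M$ of
positive dimension, and suppose that $A$ is ample as a vector bundle.
The linear Poisson structure on $A^*$ makes the bundle of lines in $A^*$
an ample Jacobi manifold. Locally over $M$, it is the projective closure
of one of the affine Jacobi bundles of \cite{GIMPU}. Its Picard number
is at least two, so the general symplectic leaves of $A^*$ are
algebraic.

For instance, let $N$ be a general line bundle of degree one on a curve
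of genus at least three. Then $A=N\oplus N\oplus N^2$ is an ample bundle
of Heisenberg algebras. In this case the bracket is non-zero, but
$\g=0$.

\medskip
${\bf 3.-}$ {\em A quadric with special transcendental leaves.} Consider
the Lie algebra with basis $\xi,z,x_1,x_2,y_1,y_2$ and non-zero brackets
\[
[\xi,x_i]=\lambda_ix_i,\qquad[\xi,y_i]=-\lambda_iy_i,\qquad[x_i,y_i]=z,
\]
where $\lambda_1=1$ and $\lambda_2$ is irrational. The Casimir function
$\xi z+\sum\lambda_ix_iy_i$ defines a smooth Jacobi quadric in $\PP^5$,
whose general leaves are algebraic. However, the plane $z=y_1=y_2=0$ is
a Jacobi subvariety of the quadric, isomorphic to Example~1. So the word
``general'' is needed in Corollary~\ref{smooth}.

\medskip
${\bf 4.-}$ {\em Arbitrary vector fields.} Let $B$ be a finitely
generated domain with a derivation $\delta$. Suppose that, in some
system of generators, $\delta$ is given by polynomials of degree at most
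$e+1$, with $e\geq1$. Take the non-constant monomials of degree at most
$e$ as new generators. Then $\delta$ is given by polynomials of degree
at most two. Homogenizing with a variable $u$, we get a graded domain
$\hat B$, generated in degree one, with a derivation $\hat\delta$ of
degree one such that $\hat\delta u=0$. Define a Poisson bracket on
$\hat B[\xi]$ by
\[
\{\hat B,\hat B\}=0,\qquad\{\xi,b\}=\hat\delta b\quad(b\in\hat B).
\]
The general leaves in the Poisson subvariety $u=1$ are the products of
the integral curves of $\delta$ with a line.

If we put $\deg\xi=2$, the bracket has degree $-1$, and $\C^*$ acts
freely except on the $\xi$-axis. So $\cO(1)$ is invertible on
$\Proj\hat B[\xi]$ outside one point. If we put $\deg\xi=1$, the action
is free outside the vertex and the bracket has degree zero. Thus either
weakening of our hypotheses allows every algebraic vector field to
appear in the foliation.

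\section{The characteristic foliation of an ample Jacobi structure}

In this section $R=\bigoplus_{k\geq0}R_k$ is a finitely generated graded
algebra with $R_0=\C$ and a Poisson bracket of degree $-1$, such that
$\C^*$ acts freely on the points of $\Spec R\setminus\{o\}$. We do not
assume that $R$ is normal or reduced. Examples are the symmetric algebra
of a Lie algebra and, more generally, the ring of a Jacobi structure on
any ample line bundle.

We will use three theorems of Rosenlicht \cite[Theorems 1, 2 and
10]{Ro} on a rational action of a connected linear algebraic group. The
action is regular on a suitable birational model. The invariant rational
functions define a rational quotient whose general fibres are orbit
closures. If the group is solvable, this quotient has a rational
section.

\begin{theorem}\label{leaves}
Let $Z\subset\Spec R$ be a closed Poisson subvariety, not necessarily
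conical. There exist a variety $Q$, a group $T=(\C^*)^a\times\C^b$ and a
dominant rational map
\[
\psi:Z\dashrightarrow Q\times T
\]
with the following properties:
\begin{enumerate}
\item[(i)] The general fibres of $\psi$ are rationally connected.
\item[(ii)] On a dense Zariski open subset, the symplectic foliation of
$Z$ is the pull-back of the foliation of $Q\times T$ by the cosets
$\{q\}\times tT_q$. Here $T_q$ is a Zariski dense connected Lie subgroup
of $T$, whose Lie algebra depends rationally on $q$.
\end{enumerate}
In particular, $Z$ has a complete system of Casimir functions of the
form $f_0+\sum\lambda_i\log f_i$, where the $f_i$ are rational functions
and the $\lambda_i$ are rational Casimir functions.
\end{theorem}
{\bf Proof.-} We may assume that $\dim Z>0$. First, we reduce to the
setting of Section~3. Adjoin to $R$ a Casimir element $u$ of degree one.
The homogeneous elements of $R[u]$ which vanish on $Z\times\{1\}$ span a
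prime Poisson ideal. Let $R'$ be the normalization of the quotient by
this ideal. It is graded, and the bracket extends to it by \cite{Ka}.
The group $\C^*$ acts freely outside the vertex of $\Spec R[u]$, hence
also outside the vertex of $\Spec R'$. So $R'$ is the ring of an ample
Jacobi variety.

The level $Z'=\{u=1\}\subset\Spec R'$ is the normalization of $Z$, and
$\{u\neq0\}\simeq Z'\times\C^*$. Apply Theorem~\ref{main} to $R'$, and
let $S\subset R'$ be the resulting subalgebra. Denote by $\cA'$ the
foliation of $Z'$ spanned by the $X_s$, $s\in S$, and put
$\h=\{X_\xi:\xi\in R'_1\}$. By homogeneity, the general leaves of $\cA'$
are algebraic and have rationally connected closures. The symplectic
foliation of $Z'$ is generically spanned by $\cA'$ and $\h$.

The graded automorphisms of $R'$ form a linear algebraic group. Let $G$
be its smallest closed subgroup whose Lie algebra contains $\h$. Then
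$G$ is connected. By minimality, $G$ preserves $u$, the bracket and $S$.
So it acts on $Z'$ and preserves $\cA'$. The commutator subgroup $N$ of
$G$ has Lie algebra $[\h,\h]\subset\h$ \cite[Corollary 7.9]{Bo}.

Let $Z'\dashrightarrow Y$ be a rational map whose general fibres are the
closures of the leaves of $\cA'$. The group $G$ acts rationally on $Y$.
Denote by $Y'$ and $Q$ the rational quotients of $Y$ by $N$ and by $G$,
respectively. A general fibre of $Z'\dashrightarrow Y'$ is dominated by
the product of the rational variety $N$ and a leaf of $\cA'$. So it is
rationally connected. It is also tangent to the symplectic foliation,
since $\Lie N\subset\h$. Hence the symplectic foliation is the pull-back
of the foliation of $Y'$ spanned by $\h$.

The commutative group $G/N$ is the product of a torus and a vector
group, and we may assume that it acts regularly on $Y'$. The map
$Y'\dashrightarrow Q$ has a rational section. Over the field $K=\C(Q)$,
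the orbit of this section is dense in the generic fibre, and it is a
quotient of $(G/N)_K$ by a $K$-subgroup. Such a quotient is again the
product of a split torus and a vector group. Therefore $Y'$ is
birational to $Q\times T$, with $T$ as in the statement. For general
$q$, the group $G$ acts on $\{q\}\times T$ through a surjective
homomorphism $\chi_q:G\to T$, which depends rationally on $q$.

Let $T_q$ be the connected Lie subgroup with Lie algebra $d\chi_q(\h)$.
It is Zariski dense in $T$, by the minimality of $G$. This proves $(i)$
and $(ii)$.

Finally, let $y_i,w_j$ be the multiplicative and additive coordinates on
$T$. The cosets of $T_q$ are the levels of functions
$\sum\lambda_i(q)\log y_i+\sum\mu_j(q)w_j$, with
$\lambda_i,\mu_j\in\C(Q)$. Together with $\C(Q)$, these functions give
the required Casimir functions. \hfill$\Box$

The theorem covers special leaves too, since every leaf is dense in a
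Poisson subvariety.

\begin{corollary}
The Zariski closure of every symplectic leaf of $\Spec R$ is rationally
connected. The same holds for every leaf of the characteristic foliation
of a Jacobi structure on an ample line bundle.
\end{corollary}
{\bf Proof.-} The closure $Z$ of a symplectic leaf is a Poisson
subvariety whose rational Casimir functions are constant. So $Q$ is a
point. In the notation of the above proof, $G$ has a dense orbit in $Y$,
and $Z$ is dominated by the product of $G$ and a general leaf of $\cA'$.
Both factors are rationally connected. The second assertion follows by
projection. \hfill$\Box$

Next we recall the Poisson Dixmier--Moeglin equivalence \cite{BG}. Let
$I\subset R$ be a prime Poisson ideal.
\begin{itemize}
\item $I$ is {\it locally closed} if it differs from the intersection of
the prime Poisson ideals which strictly contain it.
\item $I$ is {\it primitive} if it is the largest Poisson ideal
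contained in some maximal ideal.
\item $I$ is {\it rational} if the Casimir elements of the fraction
field of $R/I$ are constant.
\end{itemize}
For any finitely generated complex Poisson algebra, locally closed
implies primitive, and primitive implies rational
\cite[1.7 and 1.10]{Oh}.

\begin{theorem}\label{DM}
The algebra $R$ satisfies the Poisson Dixmier--Moeglin equivalence: for
a prime Poisson ideal of $R$, the conditions of being locally closed,
primitive and rational are equivalent.
\end{theorem}
{\bf Proof.-} Let $I$ be rational and put $Z=\Spec R/I$. We must show
that the proper closed Poisson subvarieties of $Z$ all lie in one proper
closed subset. We may assume that $\dim Z>0$, and we keep the notation
of the proof of Theorem~\ref{leaves}.

Since $I$ is rational, $Q$ is a point, and so $G$ has a dense orbit in
$Y$. Hence there is a smooth dense Zariski open subset $U\subset Z$,
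which we identify with its preimage in $Z'$, on which the Hamiltonian
vector fields and $\Lie G$ together span the tangent bundle.

Let $Z_1\subset Z$ be a closed Poisson subvariety which meets $U$, and
let $Z'_1$ be the closure of $Z_1\cap U$ in $Z'$. All Hamiltonian vector
fields are tangent to $Z'_1$. In particular, the stabilizer of $Z'_1$ in
$G$ is a closed subgroup whose Lie algebra contains $\h$, so it is the
whole of $G$. It follows that $Z'_1$ and $Z'$ have the same tangent
space at a general point of $Z'_1$. Thus $Z_1=Z$, and every proper
closed Poisson subvariety lies in $Z\setminus U$. \hfill$\Box$

\begin{remark}
{\rm The hypotheses of Theorem~\ref{DM} are sharp. Bell, Launois, Le\'on
S\'anchez and Moosa \cite{BLLM} constructed a finitely generated domain
$B$ with a derivation $\delta$ such that the zero ideal of $B[\xi]$,
with the bracket $\{\xi,b\}=\delta b$, is rational but not locally
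closed. In Example~4 of Section~4, this algebra is the quotient of
$\hat B[\xi]$ by the Poisson ideal $(u-1)$. So the equivalence fails for
a bracket of degree $-1$ for which a single orbit outside the vertex has
non-trivial stabilizer, of order two. It also fails for a bracket of
degree zero with a free action.}
\end{remark}

\end{document}
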